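\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sig}{sig}

\title[Semi-hyperbolic polynomials in any dimension]{Real symmetric
determinantal representations of semi-hyperbolic polynomials in any
dimension}
\author{Claude}
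\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Knese proved that a semi-hyperbolic form in three variables is the
determinant of a Hermitian pencil with one semi-definite coefficient.
We extend this to real symmetric pencils and to any number of
variables. Unless a winding number prevents it, a power of the form has
such a representation up to a factor whose real zeros have codimension
at least three. This codimension is optimal. In three variables neither
the power nor the factor is needed, and in four variables the optimal
power is the square. We also answer the two questions posed in Knese's
paper.
\end{abstract}

\maketitle

\section{Introduction}

Let $x=(x_0,\dots,x_{n-1})$, let $y$ be one more variable, and let
$e\in\R^{n+1}$ be the unit vector along the $y$-axis. A nonzero form
$p\in\R[x,y]$ is \emph{semi-hyperbolic} if, for each $x\in\R^n$, the
polynomial $p(x,\cdot)$ has only real zeros or vanishes identically. It
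is \emph{hyperbolic} if in addition $p(e)\neq0$. The basic examples are
\begin{equation}\label{rep}
c\det(A(x)+yB),\qquad A(x)=x_0A_0+\dots+x_{n-1}A_{n-1},
\end{equation}
where $c\in\R\setminus\{0\}$, the matrices are real symmetric, and $B$
is positive semi-definite. We call \eqref{rep} a \emph{semi-definite
representation}. For hyperbolic forms in three variables there are no
other examples, by the theorem of Helton and Vinnikov \cite{HV} which
settled the Lax conjecture \cite{LPR}.

\begin{thma}
If $n=2$, every hyperbolic form has a representation \eqref{rep} with
$B=I$.
\end{thma}

Knese \cite{Knese} removed the hypothesis $p(e)\ne0$, at the price of
using complex matrices. Call $p$ \emph{primitive} if it has no
nonconstant factor in $\R[x]$. Such factors have no bearing on
semi-hyperbolicity.

\begin{thmb}[Theorem 1 of \cite{Knese}]
If $n=2$, every semi-hyperbolic form $p$ can be written as
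$c\det(x_0A_0+x_1A_1+yB)$ with Hermitian matrices and $B\succeq0$. If
$p$ is primitive, one can arrange that $\rank B=\deg_yp$, that
$\rank A_1=\deg_{x_1}p$, and that $A_1=B_+-B_-$, where $B_\pm\succeq0$,
$\rank B_++\rank B_-=\rank A_1$, $B_++B_-+B=I$, and $\rank B_-$ is the
number of zeros of $p(1,t,i)$ in the upper half plane.
\end{thmb}

Knese asked whether semi-hyperbolic forms in more variables are limits
of hyperbolic ones, and whether the rank and signature of $A_0$ can be
read off from $p$. Our aim is to find the version of Theorem B that holds
over $\R$ and for every $n$. Both questions are answered along the way.

For $n\ge3$ one cannot expect to represent $p$, or even a power of $p$
\cite{Branden}. We therefore allow an extra factor $g(x)$, and try to
make its real zero set $\cZ(g)\subset\R^n$ as small as possible. The
outcome depends on a single topological condition. For a
semi-hyperbolic $p$ let
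\[
\Omega=\{x\in\R^n:p(x,i)\ne0\}=\{x\in\R^n:p(x,\cdot)\not\equiv0\}.
\]
We say that $p$ has \emph{no winding} if $p(x,i)$ has a continuous
argument on $\Omega$. This is automatic when $\Omega$ is simply
connected, and in particular when $p$ is hyperbolic.

Our main result is the following. The empty set is given infinite
codimension.

\begin{theorem}\label{main}
Let $n\ge2$ and let $p\in\R[x,y]$ be a nonconstant, primitive,
semi-hyperbolic form. Then $gp$ has a semi-definite representation for
some nonzero form $g\in\R[x]$. Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] $p$ has no winding.
\item[(b)] $g\,p^{2^{n-2}}$ has a semi-definite representation for some
form $g\in\R[x]$ with $\codim\cZ(g)\ge3$.
\item[(c)] $gp$ has a semi-definite representation for some form
$g\in\R[x]$ with $\codim\cZ(g)\ge2$.
\item[(d)] $gp^k$ is a limit of hyperbolic forms for some $k\ge1$ and
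some form $g\in\R[x]$ with $\codim\cZ(g)\ge2$.
\end{itemize}
If $n=2$ these conditions always hold.
\end{theorem}

The proof is in Section \ref{sec:main}. In four variables ($n=3$),
condition (b) says that $gp^2$ is a determinant \eqref{rep} with $g>0$ on
$\R^3\setminus\{0\}$. Away from the line $\R e$, this determinant has
exactly the real zeros of $p$. In three variables ($n=2$), the exponent
is $1$ and $g$ is a constant, so (b) is the real symmetric version of the
first assertion of Theorem B. In that case we can say more.

\begin{theorem}\label{three}
Let $n=2$. Every semi-hyperbolic form $p$ has a semi-definite
representation with $\rank B=\deg_yp$.

Suppose $p$ is primitive, and take any semi-definite representation of
$p$, real or Hermitian. If $u,v,e\in\R^3$ are linearly independent, then
the numbers of negative and of positive eigenvalues of
$u_0A_0+u_1A_1+u_2B$ are the numbers of zeros of
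\[
t\mapsto p(v+tu+ie)
\]
in the upper and in the lower half plane, respectively.
\end{theorem}

We prove this in Section \ref{sec:three}, where we also check that all
the conclusions of Theorem B hold with real matrices. It follows that
$\rank A_0=\deg_{x_0}p$, and that $A_0$ has one negative eigenvalue for
each zero of $p(t,1,i)$ in the upper half plane. This answers Question 2
of \cite{Knese}.

The next result describes the limits of Theorem \ref{main}. Its first
part answers Question 1 of \cite{Knese} in the negative.

\begin{theorem}\label{sharp}
Let $n\ge3$.
\begin{itemize}
\item[(i)] The semi-hyperbolic form $x_0y+x_1x_2$ fails condition (a).
It is not a limit of forms hyperbolic in any directions.
\item[(ii)] There is a hyperbolic $p$ such that no $gp^k$ with $k\ge1$
and $\codim\cZ(g)\ge4$ has a semi-definite representation.
\item[(iii)] For $n=3$ there is a hyperbolic cubic for which the
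exponent in (b) cannot be replaced by an odd number.
\item[(iv)] There is a primitive semi-hyperbolic form with no winding for
which the exponent in (b) cannot be replaced by a positive integer less
than $(n-1)/4$.
\end{itemize}
\end{theorem}

See Section \ref{sec:ex}. Thus the codimension in (b) is optimal for all
$n\geq 3$, the exponent is optimal in three and four variables, and no
fixed exponent works in all dimensions. We do not determine the best
exponent for $n\ge4$; see Section \ref{sec:end}.

Several kinds of representation in many variables were known before.
Krakowski \cite{Krakowski} showed that, over a field, a real-rooted
polynomial has a power which is the characteristic polynomial of a
symmetric matrix. Netzer, Plaumann and Thom \cite{NPT} used the Hermite
matrix to represent square-free hyperbolic forms by symmetric matrices of
rational functions. The first assertion of Theorem \ref{main} combines
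their idea with linearization by Schur complements, as in \cite{HMV}. The
substance of the theorem is the control of $\cZ(g)$, for forms with
arbitrary singularities and with roots that may escape to infinity.
Kummer \cite{Kummer} proved that a strictly hyperbolic form divides a
determinant with $B\succ0$, and Kummer and Netzer \cite{KN} report a
proof that its hyperbolicity cone is spectrahedral. The latter conclusion
fails without strictness \cite{OpenAI}. Those results concern definite
pencils and factors that depend on $y$, and we make no claim about
spectrahedra. Codimension three also occurs in Delzell's theorem on
denominators in Hilbert's seventeenth problem \cite{Delzell}.

We use two main tools. The first is what Hanselka proves in Section 5 of
\cite{Hanselka}; see also the remark in the introduction of that paper.

\begin{thmc}
Let $f\in\R[t,y]$ be irreducible and monic of degree $m$ in $y$, with
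$f(t,\cdot)$ real-rooted for all real $t$. Let $D$ be the integral
closure of $\R[t]$ in $\R(t)[y]/(f)$. Then there is an $\R[t]$-algebra
homomorphism from $D$ to the $m\times m$ matrices over $\R[t]$ whose
values are all symmetric.
\end{thmc}

The second collects results of Pfister \cite{Pf1,Pf2}; see also
\cite{Lam}, which is our reference for quadratic forms. A field is
\emph{real} if $-1$ is not a sum of squares in it.

\begin{thmd}
\begin{itemize}
\item[(1)] Over a real field, a quadratic form with signature zero at
every ordering is Witt equivalent to a sum of forms
$\langle c,-cw\rangle$, where each $w$ is a sum of squares.
\item[(2)] An isotropic form
$\langle1,b_1\rangle\otimes\dots\otimes\langle1,b_r\rangle$ is a sum of
hyperbolic planes.
\item[(3)] In a nonreal field of transcendence degree $r$ over $\R$,
$-1$ is a sum of $2^r$ squares.
\end{itemize}
\end{thmd}

The use of self-dual lattices for trace forms follows
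\cite{Hanselka,HK}. Extending quadratic forms across codimension two by
reflexive modules is a standard device, as in \cite{CTS}.

\section{Proof of Theorem \ref{three} from Theorem C}\label{sec:three}

Throughout the paper $d=\deg p$ and
\[
p=\sum_{j=0}^m a_j(x)y^j,\qquad a_m\ne0.
\]
For a Hermitian matrix, $\nu_+$ and $\nu_-$ are the numbers of positive
and negative eigenvalues, and $\sig=\nu_+-\nu_-$.

We first construct the representation. Factors of $p$ are
semi-hyperbolic by Hurwitz's theorem, so by taking direct sums we may
assume $p$ is irreducible. If $m=0$, then $p$ is linear or is
$\pm(\ell_1^2+\ell_2^2)$ for linear forms $\ell_1,\ell_2$. In the second
case use
$\left(\begin{smallmatrix}\ell_1&\ell_2\\ \ell_2&-\ell_1\end{smallmatrix}\right)$.

Let $m\ge1$. After a linear change of $x_0,x_1$ we have
$a_m(0,1)\neq0$. Put $q(t,y)=p(1,t,y)$ and $a(t)=a_m(1,t)$, so that
$\deg a=d-m$. Let $r$ be the class of $y$ in the field
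$L=\R(t)[y]/(q)$. The minimal polynomial $a^{m-1}q(t,y/a)$ of $ar$
satisfies the hypotheses of Theorem C. Thus $L$ acts on $\R(t)^m$ by
symmetric matrices, and $M=\R[t]^m$ is an invertible module over the
Dedekind domain $D$. Let $\theta(t)$ be the matrix of $-r$. Then
\[
\det(yI+\theta)=q/a.
\]
The roots of $q(t,\cdot)$ are $O(|t|)$ as $t\to\infty$, and $\theta$ is
symmetric. Hence $\theta=\theta_0+t\theta_1+\theta_-(t)$, with
$\theta_0,\theta_1$ constant and $\theta_-(\infty)=0$.

Write $rD=\mathfrak b\mathfrak a^{-1}$ with coprime ideals
$\mathfrak a,\mathfrak b$. Then $\{u\in M:\theta u\in M\}=\mathfrak aM$.
The content of $y-r$ is $\mathfrak a^{-1}$, and its norm $q/a$ has
content $(a)^{-1}$. By Gauss's lemma $\mathfrak a$ has norm $(a)$. This
means that $X=M/\mathfrak aM\cong D/\mathfrak a$ has real dimension
$d-m$, and that multiplication by $t$ on $X$, which we call $T$, has
characteristic polynomial proportional to $a$.

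For $u,v\in M$ let $J(u,v)$ be the coefficient of $t^{-1}$ in the
expansion of $u^\top\theta v$ at infinity. This is a real symmetric
bilinear form with radical $\mathfrak aM$. In a basis of $X$ it gives an
invertible symmetric matrix $J$, and $JT$ is symmetric too. Let
$C:\R^m\to X$ be the natural map. The coefficient of $t^{-j-1}$ in
$\theta$ is $C^\top JT^jC$ for $j\geq0$, so
$\theta_-=C^\top J(tI-T)^{-1}C$. Consider the real symmetric $d\times d$
pencil
\[
\begin{pmatrix}
yI+x_0\theta_0+x_1\theta_1&x_0C^\top J\\
x_0JC&x_0JT-x_1J
\end{pmatrix}.
\]
At $x=(1,t)$ the Schur complement of the lower right block is
$yI+\theta$. The determinant is therefore $\det(-J)\det(tI-T)\,q/a$, a
nonzero multiple of $q$. By homogeneity we have represented $p$, and
$\rank B=m$.

To count eigenvalues we use a function which will be needed again later.
Let $Z$ be an invertible complex matrix with $(Z-Z^*)/2i\succeq0$. Its
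eigenvalues have arguments in $[0,\pi]$, and we let $\alpha(Z)$ be the
sum of these arguments. Then $\alpha$ is a continuous argument of
$\det Z$, it is additive over direct sums, and $\alpha(Z)=\pi\nu_-(Z)$
when $Z$ is Hermitian. Also
\begin{equation}\label{congr}
\alpha(G^*ZG)=\alpha(Z)\qquad\text{for invertible }G,
\end{equation}
because the difference lies in $2\pi\mathbb Z$ and the complex general
linear group is connected.

Now let $p$ be primitive and write $\cA(u)=u_0A_0+u_1A_1+u_2B$. If
$p(x,\cdot)\equiv0$ for some $x\in\R^2\setminus\{0\}$, a linear form in
$x_0,x_1$ would divide $p$. So $\Omega\supset\R^2\setminus\{0\}$, and
\[
f(t)=p(v+tu+ie)=c\det(Z+t\cA(u)),\qquad Z=\cA(v)+iB,
\]
has no real zeros. Let $Z_0$ be the compression of $Z$ to $\ker\cA(u)$.
If $Z_0w=0$ with $w\ne0$, then $w^*Bw=0$ and so $Bw=0$. This gives
$p(u+se)=0$ for all $s$, which is impossible. Hence $Z_0$ is invertible.

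Let $G_t$ act as $|t|^{-1/2}$ on the range of $\cA(u)$ and as $1$ on its
kernel. As $t\to\pm\infty$,
\[
G_t(Z+t\cA(u))G_t\longrightarrow
\bigl(\pm\cA(u)|_{\operatorname{ran}\cA(u)}\bigr)\oplus Z_0 .
\]
Write $\nu_\pm=\nu_\pm(\cA(u))$. The limit shows that
$\deg f=\nu_-+\nu_+$. By \eqref{congr} it also shows that $\arg f$
increases by $\pi(\nu_--\nu_+)$ along $\R$. If $f$ has $N_+$ zeros in the
upper half plane and $N_-$ in the lower, this increase equals
$\pi(N_+-N_-)$. Hence $N_\pm=\nu_\mp$, and Theorem \ref{three} is proved.

To recover the rest of Theorem B, note that
\[
\deg_{x_1}p\le\rank A_1=\deg p(1,t,i)\le\deg_{x_1}p,
\]
and similarly for $A_0$. Let $B_\pm$ be the positive and negative parts
of $A_1$. We saw that $A_1$ and $B$ have no common kernel, so
$B_++B_-+B\succ0$. A real congruence turns this matrix into $I$.

\section{From rational matrices to pencils}\label{sec:lin}

Let $\PP=\PP^{n-1}$, as a variety over $\R$. Let $K_j$ be the space of
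homogeneous rational functions of $x$ of degree $j$, and put $K=K_0$. For
a nonempty Zariski open set $U\subset\PP(\R)$, let $R_j\subset K_j$
consist of the fractions whose denominator has no zero in $U$, and put
$R=R(U)=R_0$.

The ring $\cC=\R[x_ix_j/|x|^2]$ is the coordinate ring of the smooth
affine variety $\{|x|^2\ne0\}\subset\PP$, which contains $\PP(\R)$. Since
$R$ is a localization of $\cC$, it is a regular Noetherian domain. Its
maximal ideals are the points of $U$, because a sum of squares of
functions with no common zero in $U$ is a unit. Its primes of height one
correspond to the prime divisors of $\PP$ that meet $U$. Each $R_j$ is an
invertible $R$-module, and $R_j\cong R_{j+2}$.

Fix a real symmetric linear pencil $\lambda(x)=\sum x_j\gamma_j$ with
$\lambda(x)^2=|x|^2I$, coming from a representation of a Clifford
algebra. If its size is $\mu$, it gives an isomorphism
$R^\mu\cong R_1^\mu$.

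\begin{proposition}\label{lin}
Let $F\in\R[x,y]$ be a primitive form, and let $\phi:P\to E$ be a map of
finitely generated projective $R$-modules. Let $H:E\times E\to R$ and
$S:P\times P\to R_1$ be symmetric bilinear forms, with $H$ positive
definite at every point of $U$. Suppose that at each point of $U$, in a
local basis of $P$,
\[
\det(S+y\,\phi^*H)=u(x)F(x,y)
\]
with $u$ regular and nonzero at that point. Then $gF$ has a semi-definite
representation for some form $g\in\R[x]$ with no zeros in $U$.
\end{proposition}

\begin{proof}
\emph{Step 1: making $P$ free.} Clearing denominators in a presentation
shows that $P$ comes from a finitely generated graded $\R[x]$-module. By
Hilbert's syzygy theorem, $P$ has a finite resolution by sums of modules
$R_j$. The resolution splits, so
\[
P\oplus R^a\oplus R_1^b\cong R^{a'}\oplus R_1^{b'}
\]
for some $a,b,a',b'$. The hypotheses are preserved if we add to $P$ an
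orthogonal summand $R\oplus R_1$ on which $\phi=0$ and
$S((\xi,\eta),(\xi',\eta'))=\xi\eta'+\xi'\eta$. Add $N\ge\max(a,b)$ such
summands, where $\mu$ divides $b'-b+N$. The result is free. From now on
$S$ is a symmetric matrix over $R_1$.

\emph{Step 2: factoring $H$.} Embed $E$ as a summand of a free module,
and extend $H$ orthogonally by the restriction of the standard inner
product to a complement. The leading principal minors of the resulting
matrix are units, so it can be diagonalized over $R$, with entries
positive on $U$. For such an entry $f$, the Positivstellensatz
\cite[Section 4.4]{BCR} gives $s_1f=1+s_2$ with $s_1,s_2$ sums of squares
in $R$. Then $s_1$ is a unit and $f=s_1(1+s_2)/s_1^2$ is a sum of
squares. Therefore $\phi^*H=Q^\top Q$ for a matrix $Q$ over $R$.

\emph{Step 3: making the coefficient of $y$ constant.} Pad $Q$ with zeros
so that $\mu$ divides its number of rows, and let $\Lambda$ be a direct
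sum of copies of $\lambda$ of that size. The quadratic form
\[
\xi^\top S\xi+y\,\eta^\top\eta+2\zeta^\top\Lambda(\eta-Q\xi)
\]
in $(\xi,\eta,\zeta)$ has matrix $T(x)+yB_0$, where $T$ is symmetric over
$R_1$ and $B_0=0\oplus I\oplus0$. Replacing $\eta$ by $\eta+Q\xi$ shows
that
\[
\det(T+yB_0)=\pm(\det\Lambda)^2\det(S+yQ^\top Q).
\]

\emph{Step 4: linearizing $T$.} Call a matrix \emph{realizable} if it
equals $D-CN^{-1}C'$, where $C,C',D,N$ are matrices of linear forms in
$x$ and $\det N$ has no zeros in $U$. This class is closed under sums and
under multiplication by constant matrices. So a matrix is realizable if
and only if its entries are. If $X,Y,Z$ are realizable and $Y$ is
invertible on $U$, then $XY^{-1}Z$ is realizable. Indeed, it is a Schur
complement of the realizable matrix
$\left(\begin{smallmatrix}0&X\\-Z&Y\end{smallmatrix}\right)$, and the two
successive Schur complements combine into one, with respect to a block of
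determinant $\det Y\det N$.

If the scalar $\varphi$ is realizable, then so is
$(\varphi I)\lambda^{-1}(x_iI)=\varphi x_i\lambda/|x|^2$. Multiplying by
$\gamma_j$ and taking the trace, we see that $\varphi x_ix_j/|x|^2$ is
realizable. By induction so is $f/|x|^{2r}$ for every form $f$ of degree
$2r+1$. A general element of $R_1$ is $f/h$, where $h$ has even degree
$2r$ and no zeros in $U$. It is realizable because
\[
(f/h)I=(f|x|^{-2r}I)\,(h|x|^{-2r}\lambda)^{-1}\lambda .
\]

Thus $T=D-CN^{-1}C'$. Since $T=(T+T^\top)/2$, it is also the Schur
complement of the lower right $2\times2$ blocks in the symmetric pencil
\[
A(x)=\begin{pmatrix}
(D+D^\top)/2&C&C'^\top\\ C^\top&0&2N^\top\\ C'&2N&0
\end{pmatrix}.
\]
With $B=B_0\oplus0$ we get $\det(A(x)+yB)=gF$, where $g$ is a homogeneous
rational function of $x$ that is regular and nonzero on $U$. As $F$ is
primitive, $g$ is a polynomial.
\end{proof}

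\section{Proof of Theorem \ref{main} from Theorem D}\label{sec:main}

A statement holds for \emph{generic} $x\in\R^n$ if it holds off the zero
set of some nonzero form.

For an irreducible factor of $p$, let $\sigma_j\in K_j$ be the sum of the
$j$-th powers of its roots in $y$. Form the Hankel matrices
$(\sigma_{j+l}/x_0^{j+l})$ and $(-\sigma_{j+l+1}/x_0^{j+l})$, with
$j,l\ge0$ less than the number of roots. Take direct sums over all
factors, repeated according to multiplicity. We obtain symmetric bilinear
forms $H$ and $S$ on $V=K^m$, with values in $K$ and $K_1$ respectively.
For generic $x$ each factor has distinct real roots. The Vandermonde
factorization of the Hankel matrices then shows that $S(x)+yH(x)$ is
congruent over $\R$ to $\operatorname{diag}(y-r_j(x))$, where
$r_1(x),\dots,r_m(x)$ are the roots of $p(x,\cdot)$. So $H(x)\succ0$ for
generic $x$, and
\begin{equation}\label{herm}
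\det(S+yH)=\det H\cdot p/a_m .
\end{equation}
Proposition \ref{lin}, with $U$ small enough and $P=E=R^m$, gives the
first assertion of Theorem \ref{main}.

Each of (b) and (c) implies (d): replace $B$ by $B+\epsilon I$. Suppose
(d) holds, with hyperbolic forms $F_j\to gp^k$. Any loop in $\Omega$ can
be deformed within $\Omega$ so as to miss $\cZ(g)$. The function
$F_j(x,i)$ has no zeros in $\R^n$, so its winding number along the loop
is zero. The same is then true of the limit $g(x)p(x,i)^k$. Since $g$ is
real, it is true of $p(x,i)$. This proves (a).

For $n=2$, (b) holds by Theorem \ref{three}. It remains to show that (a)
implies (c), and that (a) implies (b) when $n\ge3$. So let $\Theta$ be a
continuous argument of $p(x,i)$ on $\Omega$. Since $p$ is primitive,
$\R^n\setminus\Omega$ has codimension at least two, and $\Omega$ is
connected.

The plan is to cancel the poles of $S$ against those of a second form
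$W$, one divisor at a time. Hypothesis (a) supplies $W$.

\begin{lemma}\label{W}
There is a nondegenerate symmetric matrix $W$ over $K_1$ such that, for
generic $x$,
\[
\Theta(x)=\alpha(S(x)+iH(x))+\pi\nu_-(W(x))+\mathrm{const}.
\]
\end{lemma}

\begin{proof}
Where $a_m(x)\ne0$, put $\omega(x)=\sum_j\arg(i-r_j(x))$, with arguments
in $(0,\pi)$. By \eqref{congr}, $\omega=\alpha(S+iH)$ generically. The
function $\kappa=\Theta-\omega$ is a continuous argument of the real
function $a_m$, so it is locally constant on $\{a_m\ne0\}$. We have
$p(x,i)p(-x,i)=(-1)^d|p(x,i)|^2$, so $\Theta(x)+\Theta(-x)$ is constant
on $\Omega$. Also $\omega(x)+\omega(-x)=m\pi$. Hence
$\kappa(x)+\kappa(-x)$ is a constant $2\kappa_0$.

Fix $v\in\Omega$. For generic $x$ the line $v+\R x$ lies in $\Omega$, by
a dimension count. Let $N_+$ and $N_-$ be the numbers of zeros of
$f(t)=p(v+tx,i)$ in the upper and lower half planes. Apart from the roots
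due to factors $y$ of $p$, the roots $r_j(x)$ are nonzero. So, as
$t\to\pm\infty$,
\[
\kappa(v+tx)\to\kappa(\pm x),\qquad
\omega(v+tx)\to\tfrac\pi2\bigl(m\mp\sig S(x)\bigr).
\]
Computing the increase of $\arg f$ along $\R$ in two ways gives
\begin{equation}\label{count}
\pi(N_+-N_-)=2(\kappa(x)-\kappa_0)-\pi\sig S(x).
\end{equation}
Write $f=f_1+if_2$ with real polynomials $f_1,f_2$, and let
\[
\frac{f_1(t)f_2(s)-f_1(s)f_2(t)}{t-s}=\sum_{j,l}\beta_{jl}(x)t^js^l .
\]
By Hermite's theorem (see \cite{KrN}), the symmetric matrix
$(\beta_{jl}(x))$ has signature $N_--N_+$. The entry $\beta_{jl}$ is a
form of degree $j+l+1$. Let $W$ be the nondegenerate part of
$(\beta_{jl}/x_0^{j+l})\perp(-S)$. Then \eqref{count} reads
$\kappa=\kappa_0-\frac\pi2\sig W=\pi\nu_-(W)+\mathrm{const}$.
\end{proof}

Let $\Gamma$ be a prime divisor of $\PP$, with valuation ring
$\cO_\Gamma\subset K$ and residue field $\R(\Gamma)$. Fix a uniformizer
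$\varpi$ and a linear form $\ell$ that does not vanish on $\Gamma$. When
working at $\Gamma$ we use the chart $\ell=1$, which identifies $K_1$
with $K$. The second residue map $\partial_\Gamma$, from the Witt group
of $K$ to that of $\R(\Gamma)$, sends $\langle u\rangle$ to $0$ and
$\langle u\varpi\rangle$ to $\langle\bar u\rangle$ for units $u$. We call
$\Gamma$ \emph{real} if $\R(\Gamma)$ is real. This happens exactly when
$\Gamma(\R)$ is Zariski dense in $\Gamma$, and then $\varpi$ changes sign
across a generic real point of $\Gamma$.

Suppose $\Gamma$ is real. The entries of a diagonalization of $H$ do not
change sign, so they have even valuation. Hence $H$ is unimodular on some
$\cO_\Gamma$-lattice $E_\Gamma\subset V$. We take the standard lattice
whenever possible. Choose a basis $e_1,\dots,e_m$ of $E_\Gamma$ in which
$S=\langle s_1,\dots,s_m\rangle$ is diagonal. Call $j$ \emph{polar} if
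$s_j\notin\cO_\Gamma$. Let $S_\Gamma$ be the block of $S$ on the polar
indices, and let $S',H'$ be the blocks of $S,H$ on the other indices. For
all but finitely many $\Gamma$ there are no polar indices. At a generic
real point of $\Gamma$ the matrix of $H$ is invertible and is a limit of
positive definite matrices, so both $H$ and $H'$ are positive definite
there.

\begin{lemma}\label{res}
There is a nondegenerate symmetric matrix $W$ over $K_1$, containing $m$
hyperbolic planes, such that $\partial_\Gamma(S_\Gamma\perp W)=0$ for
every real $\Gamma$.
\end{lemma}

\begin{proof}
Start with $W$ from Lemma \ref{W}. Let $z$ be a generic real point of
$\Gamma$; then $z\in\Omega$. Let $x\to z$ through generic points on one
side of $\Gamma$. Scale the $j$-th row and column of $S+iH$ by
$|s_j|^{-1/2}$ for each polar $j$. The scaled matrix tends to the direct
sum of $S'(z)+iH'(z)$ and the diagonal matrix of signs of the polar $s_j$
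on that side. By \eqref{congr},
\[
\alpha(S+iH)-\pi\nu_-(S_\Gamma)\longrightarrow\alpha(S'(z)+iH'(z)).
\]
This limit does not depend on the side, and $\Theta$ is continuous at
$z$. By Lemma \ref{W}, $\nu_-(S_\Gamma\perp W)$ is the same on both
sides. In other words, $\partial_\Gamma(S_\Gamma\perp W)$ has signature
zero at $z$. By the Artin--Lang theorem it has signature zero at every
ordering of $\R(\Gamma)$. By Theorem D(1) it is a sum of forms
$\langle c,-cw\rangle$, where $w$ is a sum of squares.

Only finitely many of these residues are nonzero, and we can cancel their
terms one at a time. Choose $\gamma\in K_1$ such that $\gamma/\varpi$ is
a unit at $\Gamma$ with residue $-c$. By weak approximation there is a
sum of squares $\tilde w\in K$ with residue $w$ at $\Gamma$, and with
residue $1$ at each other real divisor where $\gamma$ has a zero or a
pole. The form $\langle\gamma,-\gamma\tilde w\rangle$ has second residue
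$\langle-c,cw\rangle$ at $\Gamma$ and second residue zero at those other
divisors. At every remaining real divisor $\gamma$ is a unit and
$\tilde w$ has even valuation, so the second residue is zero there too.
Add all these forms to $W$, and then add $m$ copies of
$\langle x_0,-x_0\rangle$.
\end{proof}

From now on $W$ is the form in Lemma \ref{res}, and $V'$ is the space on
which it is defined. A \emph{model} of the data $(H,S,W)$ at $\Gamma$ is
a pair of $\cO_\Gamma$-lattices $E_\Gamma\subset V$ and
$P_\Gamma\subset V\oplus V'$ such that
\begin{itemize}
\item $H$ is unimodular on $E_\Gamma$, and the projection to $V$ maps
$P_\Gamma$ into $E_\Gamma$;
\item $S\perp W$ takes values in $\cO_\Gamma$ on $P_\Gamma$;
\item in a basis of $P_\Gamma$, the polynomial
$\det((S+yH)\perp W)\in\cO_\Gamma[y]$ has nonzero reduction in
$\R(\Gamma)[y]$.
\end{itemize}
The standard lattices form a model for all but finitely many $\Gamma$.
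Lattices over $\cO_\Gamma$ correspond bijectively to lattices over its
completion, so models may be constructed over the completion $K_\Gamma$
of $K$.

We shall also tensor all three forms with a diagonal form $\psi$ over
$K$. If the entries of $\psi$ are units at $\Gamma$, a model of $(H,S,W)$
gives a model of $\psi\otimes(H,S,W)$ by taking direct sums.

\begin{lemma}\label{model}
The data $(H,S,W)$ have a model at every real $\Gamma$. If $\Gamma$ is
arbitrary and $\psi$ is a sum of hyperbolic planes over $K_\Gamma$, then
$\psi\otimes(H,S,W)$ has a model at $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be real. Since $W$ contains $m$ hyperbolic planes,
$W\cong(-S_\Gamma)\perp W'$ for some $W'$. Then $\partial_\Gamma W'=0$ by
Lemma \ref{res}. By Springer's theorem on complete fields, $W'$ has a
unimodular lattice over $K_\Gamma$. For polar $j$ let $f_j\in V'$ be the
orthogonal basis vectors of the summand $-S_\Gamma$, with
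$W(f_j,f_j)=-s_j$. Let $P_\Gamma$ be spanned by the lattice of $W'$, by
the $e_j$ with $j$ not polar, and by
\[
e_j+f_j,\quad s_j^{-1}f_j\qquad(j\text{ polar}).
\]
It projects onto $E_\Gamma$. On each displayed pair, $S\perp W$ has the
integral matrix
$\left(\begin{smallmatrix}0&-1\\-1&-1/s_j\end{smallmatrix}\right)$. Up to
a unit, the determinant of $(S+yH)\perp W$ on $P_\Gamma$ is
\[
\det(S+yH)\prod_{j\text{ polar}}s_j^{-1},
\]
where $S+yH$ is written in the basis $e_j$. Dividing each polar row by
$s_j$ shows that this reduces to $\det(\bar S'+y\bar H')$. That is
nonzero, because $\det\bar H'\ne0$.

For the second claim we may assume
$\psi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In our
chart, $p$ is a polynomial $p(y)\in\cO_\Gamma[y]$ with nonzero reduction.
Choose $c\in\R$ such that $p(c)$ is a unit, and let $\rho=(S+cH)^{-1}H$.
By \eqref{herm},
\[
(S+yH)\rho=H(I+(y-c)\rho),\qquad\det(I+(y-c)\rho)=p(y)/p(c).
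\]
So $\rho$ has integral characteristic polynomial, and
$\rho N\subset N$ for some lattice $N\subset V$. Let $N^\#$ be its dual
lattice with respect to $H$. Let $M\subset V'$ be any lattice, with dual
$M^\#$ with respect to $W$. Put
\[
E_\Gamma=N\oplus N^\#,\qquad
P_\Gamma=(\rho N\oplus N^\#)\oplus(M\oplus M^\#).
\]
The two identities above show that this is a model, with determinant
$\pm(p(y)/p(c))^2$ in suitable bases.
\end{proof}

\begin{lemma}\label{glue}
Let $\psi$ be a diagonal form of dimension $k$ whose entries lie in
$R(U)$ and are positive on $U$. Suppose $\psi\otimes(H,S,W)$ has a model
at every prime divisor that meets $U$. Then $gp^k$ has a semi-definite
representation for some form $g$ whose zeros in $U$ lie in a subvariety
of $\PP$ of codimension at least three.
\end{lemma}

\begin{proof}
Use the standard model at all but finitely many $\Gamma$. Put
$E=\bigcap E_\Gamma$ and $P=\bigcap P_\Gamma$, where $\Gamma$ runs over
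the prime divisors that meet $U$. These are finitely generated reflexive
$R$-modules with localizations $E_\Gamma$ and $P_\Gamma$
\cite[Chapter VII, \S4.3]{Bourbaki}. The projection gives a map
$\phi:P\to E$. The form $\psi\otimes H$ is $R$-valued on $E$, and
$\psi\otimes(S\perp W)$ is $R_1$-valued on $P$.

A reflexive module over a regular local ring of dimension at most two is
free. So after removing from $U$ a subvariety of codimension at least
three, we may assume that $E$ and $P$ are projective. Take local bases at
a point $z\in U$. The determinant of $\psi\otimes H$ is a unit at every
prime divisor through $z$, and hence is a unit at $z$. As this form is
generically positive definite, it is positive definite at $z$. By
\eqref{herm}, the determinant of $\psi\otimes((S+yH)\perp W)$ on $P$ is
$u(x)p^k$ with $u$ rational. Since $p$ is primitive, the last property of
a model says that $u$ is a unit at every prime divisor through $z$. So
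$u$ is a unit at $z$, and Proposition \ref{lin} applies.
\end{proof}

Let $\Gamma_1,\dots,\Gamma_r$ be the nonreal divisors at which the
standard lattices do not form a model of $(H,S,W)$. Their real points
form a set of codimension at least two in $\PP(\R)$. Let $U$ be its
complement and take $\psi=\langle1\rangle$. Lemmas \ref{model} and
\ref{glue} then give (c).

To prove (b) we must keep most real points of the $\Gamma_j$. This is
what the exponent is for.

\begin{lemma}\label{mult}
Let $n\ge3$. Suppose $-1$ is a sum of $s$ squares in every nonreal
function field of transcendence degree $n-3$ over $\R$. Then there are a
Zariski open $U\subset\PP(\R)$, with complement of codimension at least
three, and a function $b\in R(U)$, positive on $U$, such that $-b$ is a
sum of $s$ squares in $\R(\Gamma_j)$ whenever $\Gamma_j$ meets $U$.
\end{lemma}

\begin{proof}
Discard the $\Gamma_j$ without real points. The equation of a nonreal
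divisor does not change sign and so has even degree. Thus the ideal of
$\bigcup\Gamma_j$ in $\cC$ has a generator $h$. Consider the irreducible
components of the Zariski closures of the sets $\Gamma_j(\R)$. Let
$Y_1,Y_2,\dots$ be those of dimension $n-3$. Let $Y'$ be the union of the
others, which have smaller dimension. If there are no $Y_i$, take
$U=\PP(\R)\setminus Y'$ and $b=1$.

Otherwise let $D$ be the semilocalization of $\cC/(h)$ at the primes of
the $Y_i$, and let $\tilde D$ be its normalization. Then $\tilde D$ is
finite over $D$. It is a product of semilocal Dedekind domains, whose
fraction fields are the $\R(\Gamma_j)$ for which $\Gamma_j$ contains some
$Y_i$. Its residue fields at maximal ideals have transcendence degree
$n-3$. They are nonreal, since a valuation ring with real residue field
has real fraction field. Hence $-1$ is a sum of $s$ squares modulo the
Jacobson radical $\mathfrak r$ of $\tilde D$. By Hensel's lemma the same
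holds modulo any power of $\mathfrak r$. Some power of $\mathfrak r$ lies
in the conductor of $\tilde D$ into $D$, and so in the Jacobson radical
of $D$. Therefore
\[
-(t_1^2+\dots+t_s^2)=1+f/q\quad\text{in }\tilde D,
\]
where $f,q\in\cC$, $f$ vanishes on every $Y_i$, and $q$ vanishes
identically on none of them. Multiplying $f$ and $q$ by a common factor,
we may assume that $q$ vanishes on $Y'$.

Let $U=\{q^2+h^2\ne0\}$. Its complement lies in
$Y'\cup\bigcup_i(Y_i\cap\{q=0\})$, which has codimension at least three.
The function $c=fq/(q^2+h^2)\in R(U)$ vanishes at every zero of $h$ in
$U$. By the real Nullstellensatz \cite[Section 4.1]{BCR},
$c^{2N}+\sigma\in hR(U)$ for some $N\ge1$ and some sum of squares
$\sigma$ in $R(U)$. Put
\[
b=1+c+c^{2N}+\sigma .
\]
Since $1+t+t^{2N}>0$ for all real $t$, we have $b>0$ on $U$. If
$\Gamma_j$ meets $U$, it has a real point outside $Y'$ and so contains
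some $Y_i$. Then $b=1+f/q=-(t_1^2+\dots+t_s^2)$ in $\R(\Gamma_j)$.
\end{proof}

Let $s$ be a power of two satisfying the hypothesis of Lemma \ref{mult},
and let $\psi$ be the orthogonal sum of $s$ copies of
$\langle1,b\rangle$. Its entries are units at every divisor that meets
$U$. If $\Gamma_j$ meets $U$, then $\psi$ is isotropic over
$\R(\Gamma_j)$, and hence over $K_{\Gamma_j}$ by Hensel's lemma. By
Theorem D(2) it is a sum of hyperbolic planes there. Lemma \ref{model}
now provides a model of $\psi\otimes(H,S,W)$ at every divisor that meets
$U$. By Lemma \ref{glue},
\begin{equation}\label{level}
gp^{2s}\text{ has a semi-definite representation with }\codim\cZ(g)\ge3.
\end{equation}
Theorem D(3) allows $s=2^{n-3}$. This gives (b) and completes the proof
of Theorem \ref{main}.

\section{Examples and the proof of Theorem \ref{sharp}}\label{sec:ex}

For (i), the form $p=x_0y+x_1x_2$ is semi-hyperbolic because it has
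degree one in $y$. Along the loop
$x=(\sin\varphi,\cos\varphi,1,0,\dots,0)$ we have
$p(x,i)=\exp(i\varphi)$, so (a) fails. A quadratic form that is
hyperbolic in some direction has at most one positive or at most one
negative eigenvalue. This property passes to limits, and $p$ has two
eigenvalues of each sign.

The other parts rest on the following observation.

\begin{lemma}\label{spec}
Suppose $gp^k$ has a semi-definite representation. Then there are real
symmetric matrices $\Pi(x),T(x)$ of rational functions, regular on
$\{ga_m\ne0\}$, with the following properties on that set: $\Pi$ is a
projection of rank $km$, $T=\Pi T\Pi$, and the characteristic polynomial
of $T$ on the range of $\Pi$ is $(p/a_m)^k$.
\end{lemma}

\begin{proof}
Let $G(x,y)=B^{1/2}(A(x)+yB)^{-1}B^{1/2}$. Fix a real $x$ with
$g(x)a_m(x)\ne0$ and a real $y_0$ with $p(x,y_0)\ne0$, and put
$G_0=G(x,y_0)$. Then
\[
G(x,y)=G_0(I+(y-y_0)G_0)^{-1},\qquad
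\det(I+(y-y_0)G_0)=\frac{p(x,y)^k}{p(x,y_0)^k}.
\]
The spectral theorem for $G_0$ gives $G(x,y)=\sum_r\Pi_r/(y-r)$. Here $r$
runs over the distinct roots of $p(x,\cdot)^k$, and the $\Pi_r$ are
mutually orthogonal projections whose ranks are the multiplicities. Take
$\Pi=\sum\Pi_r$ and $T=\sum r\Pi_r$. These are the coefficients of
$y^{-1}$ and $y^{-2}$ in the expansion of $G$ at $y=\infty$. They are
regular on $\{ga_m\ne0\}$ because $gp^kG$ is a polynomial matrix.
\end{proof}

For (ii), let $p(x_0,x_1,x_2,y)$ be the specialized V\'amos quartic, in
coordinates that make it hyperbolic with $p(e)=1$. No power of it has a
representation \eqref{rep} with $B\succ0$ \cite{Branden,KummerV}. Regard
$p$ as a form in $n+1$ variables, and suppose $gp^k$ has a semi-definite
representation with $\codim\cZ(g)\ge4$. Then $g(z)\ne0$ for some
$z\in\R^n$ with $z_0=z_1=z_2=0$. In a smooth orthonormal frame for the
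range of $\Pi$ near $z$, the matrix $T$ is symmetric of size $4k$. Its
eigenvalues at $z$ are all zero, so $T(z)=0$. We have
\[
\det\bigl(yI-\epsilon^{-1}T(z+\epsilon x)\bigr)=p(x,y)^k .
\]
Letting $\epsilon\to0$ gives a representation of $p^k$ with $B=I$, a
contradiction.

For (iii) we use an orientation argument in the spirit of Lax \cite{Lax}.
Let
\[
p=y^3-3(x_0^2+x_1^2+x_2^2)y+2x_0^3 .
\]
This is hyperbolic because $|x_0|\le|x|$. Its largest root is simple
except on the ray $\{(t,0,0):t\ge0\}$. Suppose $gp^k$ has a semi-definite
representation with $g\ne0$ on $\R^3\setminus\{0\}$. The eigenspaces of
$T$ in the range of $\Pi$ for the largest root form a vector bundle of
rank $k$ on the complement of the ray. That set is contractible, so the
bundle is orientable.

At $(1,x_1,x_2)$, with $\rho=(x_1^2+x_2^2)^{1/2}$ small, the two largest
roots are $1\pm\rho+O(\rho^2)$. The sum of their eigenspaces is a smooth
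bundle of rank $2k$ near $\rho=0$. In a smooth orthonormal frame for it,
\[
T=I+x_1M_1+x_2M_2+O(\rho^2).
\]
Hence $(x_1M_1+x_2M_2)^2=\rho^2I$, and this pencil is orthogonally
equivalent to $k$ copies of
$\left(\begin{smallmatrix}x_1&x_2\\x_2&-x_1\end{smallmatrix}\right)$. On
a small circle $\rho=\epsilon$ our bundle is therefore isomorphic to a
sum of $k$ M\"obius bands. So $k$ is even.

For (iv) we may assume $n\ge6$, since the bound is trivial otherwise. Let
$r\ge2$ be the largest integer with $2^r+2\le n$. Then
$2^{r-1}\ge(n-1)/4$. Among the variables $x$ single out $x_0,s,t$ and
blocks $z_j\in\R^{2^{j-1}}$ for $1\le j\le r$. Let $L_j(s,t)$ be binary
forms of degree $r-1$ with $L_j(l,1)=\delta_{jl}$ for $1\le l\le r$, and
put
\[
p=x_0^{2r-2}y^2-\sum_{j=1}^r(x_0^2+|z_j|^2)L_j(s,t)^2 .
\]
This form is primitive and semi-hyperbolic. It has no winding because
$p(x,i)\le0$. Suppose $gp^k$ has a semi-definite representation with
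$\codim\cZ(g)\ge3$. We show that $2k\ge2^r$.

The form $g$ does not vanish identically on $\{s=t=0\}$. So we may set
$x_0=1$ and fix any unused variables in such a way that $g\ne0$ at
$s=t=0$ for generic $z=(z_1,\dots,z_r)$. Write $\Pi(z)$ for the value of
$\Pi$ there, and let $c_j=1+|z_j|^2$. On the line $(s,t)=(j\tau,\tau)$,
Lemma \ref{spec} gives $T^2=c_j\tau^{2r-2}\Pi$. Since $T$ is symmetric,
it vanishes to order $r-1$ at $\tau=0$. The coefficient $T_j(z)$ of
$\tau^{r-1}$ is symmetric and rational in $z$, and
\[
T_j=\Pi T_j\Pi,\qquad T_j^2=c_j\Pi .
\]

Regard $z$ as a point of $X=\prod_{j=1}^r\PP^{2^{j-1}}$, and put
$z_{j0}=1$. The entries of $\Pi$ and of the matrices
$T_{jl}=z_{jl}T_j/c_j$ are rational functions on $X$ that are bounded at
real points. By Hironaka's theorem there are a smooth projective real
variety $\tilde X$ and a birational morphism $\tilde X\to X$ such that
all these functions become morphisms $\tilde X\to\PP^1$. Being bounded,
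they are finite and continuous on the closed manifold $\tilde X(\R)$.

The range of $\Pi$ is now a vector bundle $\cQ$ of rank $2k$ on
$\tilde X(\R)$. Let $\cL_j$ be the pullback of the tautological line
bundle from the $j$-th factor of $X(\R)$; its generic fiber is spanned by
$(1,z_j)$. The map $\xi\otimes v\mapsto\sum_l\xi_lT_{jl}v$ is an isometry
$\cL_j\otimes\cQ\to\cQ$ at generic points, and so at all points.

Let $\ell_j=w_1(\cL_j)$, and put $\ell_\epsilon=\sum\epsilon_j\ell_j$ for
$\epsilon\in\{0,1\}^r$. Tensoring $\cQ$ with a product of the $\cL_j$
does not change its top Stiefel--Whitney class. So, in cohomology modulo
$2$,
\begin{equation}\label{SW}
\sum_{a=0}^{2k}w_a(\cQ)\,\ell_\epsilon^{2k-a}=w_{2k}(\cQ)
\qquad\text{for all }\epsilon .
\end{equation}
For an integer $N\geq0$, the power $\ell_\epsilon^N$ is the product of
the classes $\sum_j\epsilon_j\ell_j^{2^b}$, over the powers $2^b$ in the
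binary expansion of $N$. A monomial in $\epsilon$ sums to zero modulo $2$
over $\{0,1\}^r$ unless it involves every $\epsilon_j$. Since
$\ell_j^N=0$ for $N>2^{j-1}$, we get
\[
\sum_\epsilon\ell_\epsilon^N=0\quad(0\le N<2^r-1),\qquad
\sum_\epsilon\ell_\epsilon^{2^r-1}=\ell_1\ell_2^2\cdots\ell_r^{2^{r-1}} .
\]
The last class is nonzero. Indeed, it is the pullback of the top class of
$X(\R)$, and $\tilde X(\R)\to X(\R)$ has degree one modulo $2$. If
$2k<2^r$, multiply \eqref{SW} by $\ell_\epsilon^{2^r-1-2k}$ and sum over
$\epsilon$. The left side gives this nonzero class and the right side
gives zero. This contradiction proves Theorem \ref{sharp}.

\section{Concluding questions and remarks}\label{sec:end}

Let $k_n$ be the least exponent that can replace $2^{n-2}$ in Theorem
\ref{main}(b) for all $p$ with no winding. We have shown that $k_2=1$ and
$k_3=2$. The \emph{level} of a nonreal field is the least number of
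squares with sum $-1$, and it is always a power of two. Let $s_r$ be the
largest level of a nonreal function field of transcendence degree $r$
over $\R$. By \eqref{level} and Theorem \ref{sharp}(iv),
\[
\frac{n-1}{4}\le k_n\le2s_{n-3}\le2^{n-2}\qquad(n\ge3).
\]
The exponential in Theorem \ref{main} thus comes only from Theorem D(3),
and any better bound on levels lowers the exponent with no change in the
proof.

\begin{question}
Is $k_n=2s_{n-3}$ for all $n\ge3$? In particular, is the fourth power
really needed in five variables?
\end{question}

For $n=2$ our matrices have size $\deg p$. For $n\ge3$ we have used the
Positivstellensatz and the real Nullstellensatz without tracking degrees,
so we obtain no bound on the size.

\begin{question}
In four variables, can the positive form $g$ in Theorem \ref{main}(b) be
chosen with degree bounded by a polynomial in $\deg p$?
\end{question}

\end{document}
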